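# Jones Pairs and Two-Weight Spin Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every four-weight spin model of odd order is gauge equivalent to a symmetric two-weight spin model, so that its dual pair of association schemes comes from a single self-dual scheme. This fails in every order divisible by 16, where we find four-weight spin models whose link invariants belong to no two-weight model. In all orders, one of the two braid relations suffices to embed an invertible pair in a symmetric spin model of four times its order.

## 1. Jones Pairs

All matrices are complex. They are $n\times n$ unless we say otherwise, and $d$ denotes a square root of $n$. We write $B\circ C$ for the Schur product, $J$ for its identity and $B^{(-)}$ for the Schur inverse. A matrix $W$ is *type II* if $WW^{(-)T}=nI$.

Following Chan, Godsil and Munemasa [7], we call $(A,B)$ a *one-sided Jones pair* if $A^{-1}$ and $B^{(-)}$ exist and, for all $i$, $j$ and $k$,
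$$
\sum_x A_{i,x}B_{x,j}A_{x,k}=B_{i,j}A_{i,k}B_{k,j}. \tag{1.1}
$$
With $D_j=\operatorname{diag}(Be_j)$, this is the braid relation $AD_jA=D_jAD_j$. The pair is a *Jones pair* if $(A,B^T)$ also satisfies (1.1), and it is *invertible* if $A^{(-)}$ and $B^{-1}$ exist. By [7, Theorem 9.1], invertible Jones pairs are equivalent to the four-weight spin models of Bannai and Bannai [1]. A (two-weight) *spin model* with loop variable $d$ is a type II matrix $W$ such that $(d^{-1}W,W^{(-)})$ is a Jones pair. The symmetric ones are the original models of Jones [12].

If $D$ is invertible and diagonal, $P$ is a permutation matrix and $\lambda\ne0$, then
$$
(A,B)\longmapsto(\lambda D^{-1}AD,\ \lambda BP)
$$
preserves (1.1). Pairs related in this way are *gauge equivalent*; see Jaeger [9]. We call a pair *two-weight* if it is gauge equivalent to $(d^{-1}W,W^{(-)})$ for some spin model $W$.

The main theorem of [7] attaches to each invertible Jones pair a dual pair of association schemes on $2n$ points. The strongest result of this kind known to us is due to Yamada and to Chan and Godsil [5, 6]. It embeds the pair in a symmetric spin model, and hence in a formally self-dual scheme, on $4n$ points. A spin model, however, lies in a formally self-dual scheme on its own $n$ points [10]. The best possible form of these theorems would therefore say that every invertible pair is two-weight.

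We prove this when $n$ is odd. Only (1.1) is needed, and the spin model we obtain is symmetric (Theorem 5.1). We disprove it whenever 16 divides $n$, even at the level of link invariants (Theorem 6.3). For every $n$, we remove the second braid relation from the theorem on $4n$ points (Theorem 3.2). For even $n$ not divisible by 16, we settle the two-weight question only when $B$ has two distinct entries (Theorem 7.1).

## 2. Nomura Algebras

Let $A$ and $B$ be type II. The algebra $\mathcal N_{A,B}$ consists of the matrices $R$ that have each vector $Ae_i\circ Be_j$ as an eigenvector. The corresponding eigenvalue is the $ij$-entry of the matrix $\Theta_{A,B}(R)$. If either $i$ or $j$ is fixed, these vectors form a basis. So $\mathcal N_{A,B}$ is a commutative algebra of diagonalizable matrices, and each row and column of $\Theta_{A,B}(R)$ lists the eigenvalues of $R$. A gauge transformation replaces $\mathcal N_{A,B}$ by $D^{-1}\mathcal N_{A,B}D$.

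When $B=A^{(-)}$ we write $\mathcal N_A$ and $\Theta_A$. Scaling the rows or columns of $A$ does not change $\mathcal N_A$. Jaeger, Matsumoto and Nomura [10] proved that $\mathcal N_A$ is a Bose–Mesner algebra and that $\Theta_A$ maps it onto $\mathcal N_{A^T}$. Hence the valencies of $\mathcal N_{A^T}$ are the *multiplicities* of $\mathcal N_A$, that is, the ranks of its primitive idempotents. Since $\mathcal N_A$ has a basis of $01$-matrices with sum $J$, it is closed under applying any function entry by entry.

We collect what we need from [7].

**2.1 Theorem.** *Let $(A,B)$ be a one-sided Jones pair such that $B^{-1}$ exists.*

*(a) Both $A$ and $B$ are type II, and the diagonal of $A$ is constant.*

*(b) $A\in\mathcal N_{A,B}$ and $\Theta_{A,B}(A)=B$. Also $(A^{-1},B^{(-)})$ is a one-sided Jones pair.*

*(c) $A^T=D^{-1}AD$ for some diagonal matrix $D$. Hence some diagonal conjugate of $A$ is symmetric.*

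*(d) If $B=(dA)^{(-)}$, then $dA$ is a spin model.*

*(e) $A\circ A^T\in\mathcal N_A$ and $\mathcal N_{A,B}=A\circ\mathcal N_A$.*

*(f) If $A$ is symmetric, then*
$$
M=\begin{pmatrix}A&B^{(-)}\\-A&B^{(-)}\end{pmatrix}
$$
*is type II and*
$$
\mathcal N_M=\left\{\begin{pmatrix}F+R&F-R\\F-R&F+R\end{pmatrix}:\ F\in\mathcal N_A,\ R\in\mathcal N_{A,B}\right\}.
$$

In [7], part (a) is Theorem 7.1, part (b) is Lemmas 4.1 and 3.1, and part (c) is in Section 8. Part (d) is Lemma 9.2, part (e) is Corollaries 10.5 and 10.7, and part (f) is Theorem 11.1 combined with Section 10. The *dual pair* of $(A,B)$ consists of the schemes with Bose–Mesner algebras $\mathcal N_M$ and $\mathcal N_{M^T}$.

We draw two consequences. Put $L_k=\operatorname{diag}(Ae_k)$ and $E_k=\operatorname{diag}(B^Te_k)$. Then (1.1) says that $AL_kB=L_kBE_k$, and so
$$
L_k^{-1}AL_k=BE_kB^{-1}. \tag{2.1}
$$
Since $B$ is type II, the $il$-entry of this equation gives
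$$
\sum_j\frac{B_{i,j}B_{k,j}}{B_{l,j}}=n\,\frac{A_{i,l}A_{l,k}}{A_{i,k}}. \tag{2.2}
$$

The second consequence is that $\mathcal N_{A,B}$ differs from a Bose–Mesner algebra only by signs.

**2.2 Lemma.** *Let $(A,B)$ be an invertible one-sided Jones pair with $A$ symmetric. There is a symmetric matrix $S$ with entries $\pm1$ such that $\mathcal N_{A,B}=S\circ\mathcal N_A$.*

*Proof.* Choose one square root of each complex number, and apply this function to the entries of $A\circ A$. By Theorem 2.1(e), the result is a symmetric Schur invertible matrix $F$ in $\mathcal N_A$. The matrix $S=A\circ F^{(-)}$ is symmetric and $S\circ S=J$. As $F\circ\mathcal N_A=\mathcal N_A$, we have $A\circ\mathcal N_A=S\circ\mathcal N_A$. ∎

## 3. The Second Relation

A one-sided pair need not satisfy the braid relation for $B^T$. If it is invertible, a substitute is always available.

**3.1 Lemma.** *If $(A,B)$ is an invertible one-sided Jones pair, there is a symmetric matrix $C$ such that $(C,B^T)$ is an invertible one-sided Jones pair.*

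*Proof.* The matrices $A$ and $D_1$ satisfy the braid relation, and $L_k$ commutes with $D_1$. Conjugating by $L_k$ and using (2.1), we see that $BE_kB^{-1}$ and $D_1$ satisfy it too. Hence $C=B^{-1}D_1B$ satisfies
$$
CE_kC=E_kCE_k,\qquad k=1,\dots,n.
$$
The diagonal of $E_k$ is the $k$-th column of $B^T$, so $(C,B^T)$ is a one-sided Jones pair. It is invertible by Theorem 2.1(a), and by Theorem 2.1(c) we may replace $C$ by a symmetric diagonal conjugate. ∎

**3.2 Theorem.** *Let $A$ and $B$ be type II matrices, with $A$ symmetric. Then $(A,B)$ is a one-sided Jones pair if and only if there is a symmetric matrix $C$ such that*
$$
V=\begin{pmatrix}
dA&-dA&B^{(-)}&B^{(-)}\\
-dA&dA&B^{(-)}&B^{(-)}\\
B^{(-)T}&B^{(-)T}&dC&-dC\\
B^{(-)T}&B^{(-)T}&-dC&dC
\end{pmatrix}
$$
*is a spin model with loop variable $2d$.*

*Proof.* Suppose $(A,B)$ is a one-sided Jones pair, and take $C$ from Lemma 3.1. Index the first half of $V$ by pairs $(i,\alpha)$ and the second by pairs $(j,\beta)'$, where $\alpha,\beta=\pm1$. Thus
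$$
V_{(i,\alpha),(k,\beta)}=\alpha\beta\,dA_{i,k},\qquad V_{(i,\alpha),(j,\beta)'}=1/B_{i,j}.
$$
Exchanging the two halves replaces $(A,B,C)$ by $(C,B^T,A)$, which satisfies the same hypotheses.

For $a=(i,\alpha)$ and $b=(k,\beta)$ we have $\sum_xV_{a,x}/V_{b,x}=2n(1+\alpha\beta)\delta_{i,k}$. If $a$ and $b$ lie in different halves, the terms of this sum cancel in pairs. So $V$ is type II. Since $V$ is symmetric, it remains to prove that
$$
\sum_x\frac{V_{a,x}V_{b,x}}{V_{c,x}}=2d\,\frac{V_{a,b}}{V_{a,c}V_{b,c}}. \tag{3.1}
$$
We may assume that at least two of $a$, $b$ and $c$ lie in the first half, and that $a=(i,\alpha)$ is one of them. There are three cases.

Suppose $b=(k,\beta)$ and $c=(l,\gamma)$. The terms with $x$ in the first half cancel, and (3.1) becomes
$$
\sum_j\frac{B_{l,j}}{B_{i,j}B_{k,j}}=\frac{A_{i,k}}{A_{i,l}A_{l,k}}.
$$
As $A^{-1}=n^{-1}A^{(-)}$, this is (2.2) for the pair $(A^{-1},B^{(-)})$.

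Suppose $b=(k,\beta)$ and $c=(j,\gamma)'$. The terms with $x$ in the second half cancel, and (3.1) is (1.1) multiplied by $2n\alpha\beta$.

Suppose $b=(j,\beta)'$ and $c=(l,\gamma)$. Again the second half contributes nothing. Now (3.1) is $2n\alpha\gamma$ times the $il$-entry of
$$
AD_j^{-1}A^{-1}=D_j^{-1}A^{-1}D_j,
$$
which is equivalent to the braid relation.

Conversely, if $V$ is a spin model with loop variable $2d$, the second case yields (1.1). ∎

Since a spin model lies in its own Nomura algebra, and that algebra is formally self-dual [10], we have:

**3.3 Corollary.** *Each invertible one-sided Jones pair of order $n$ gives a symmetric spin model $V$ of order $4n$, and a formally self-dual association scheme whose Bose–Mesner algebra contains $V$.* ∎

For a Jones pair we may take $C=A$, and then $V$ is Yamada's matrix. Her construction extends one of Nomura [13]; see [6, Section 7].

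## 4. Rank One

We can recognize a two-weight pair from its Nomura algebra, or from its dual pair of schemes.

**4.1 Theorem.** *Let $(A,B)$ be an invertible one-sided Jones pair with $A$ symmetric. The following are equivalent.*

*(i) The pair is two-weight.*

*(ii) $\mathcal N_{A,B}$ contains a matrix of rank one.*

*(iii) The two schemes of the dual pair have the same multiset of valencies.*

*If $uu^T\in\mathcal N_{A,B}$ for a vector $u$ with entries $\pm1$, the spin model in (i) can be chosen to be symmetric.*

*Proof.* Let $k_1,\dots,k_r$ be the valencies of $\mathcal N_A$. As $A$ is symmetric, these are also its multiplicities. Let $m_1,\dots,m_r$ be the ranks of the primitive idempotents of $\mathcal N_{A,B}$.

By Theorem 2.1(f) and Lemma 2.2, each adjacency matrix $F$ of $\mathcal N_A$ gives two adjacency matrices of $\mathcal N_M$, namely
$$
\frac12\begin{pmatrix}F\pm S\circ F&F\mp S\circ F\\F\mp S\circ F&F\pm S\circ F\end{pmatrix}.
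$$
So the valencies of $\mathcal N_M$ are the numbers $k_i$, each taken twice. On the other hand, $\mathcal N_M$ is conjugate to $\mathcal N_A\oplus\mathcal N_{A,B}$. Its multiplicities, which are the valencies of $\mathcal N_{M^T}$, are therefore $k_1,\dots,k_r,m_1,\dots,m_r$. Thus (iii) says that the $m_i$ are a rearrangement of the $k_i$.

If (i) holds with spin model $W$, then $\mathcal N_{A,B}$ is conjugate to $\mathcal N_W=\mathcal N_A$, and (iii) follows. Since some $k_i$ equals 1, (iii) implies (ii).

Assume (ii). Then $\mathcal N_{A,B}$ contains an idempotent $R$ of rank one; let $u$ span its image. Each row and column of $\Theta_{A,B}(R)$ lists the eigenvalues of $R$, so this is a permutation matrix. Permute the columns of $B$ to make it $I$. Then each vector $Ae_i\circ Be_i$ is a multiple of $u$, and so no entry of $u$ is zero. Replace $A$ by $D^{-1}AD$, where $D=\operatorname{diag}(u)$. Now
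$$
Ae_i\circ Be_i=A_{i,i}B_{i,i}\mathbf 1.
$$
Here $B_{i,i}$ is the eigenvalue of $A$ on $\mathbf 1$, and $A_{i,i}$ does not depend on $i$. Hence $A\circ B$ is a multiple of $J$. After scaling the pair we have $B=(dA)^{(-)}$, and (i) follows from Theorem 2.1(d).

If $u$ has entries $\pm1$, then $D^{-1}AD$ is symmetric. This proves the last claim. ∎

## 5. Odd Order

We come to our first main conclusion.

**5.1 Theorem.** *If $n$ is odd, every invertible one-sided Jones pair of order $n$ is gauge equivalent to $(d^{-1}W,W^{(-)})$, where $W$ is a symmetric spin model.*

*Proof.* Let $(A,B)$ be the pair. We may assume that $A$ is symmetric. Take $S$ from Lemma 2.2, and let $u_i$ be the product of the entries in its $i$-th row.

If rows $i$ and $k$ of $S$ differ in $h$ places, then $(S^2)_{i,k}=n-2h$ and $u_iu_k=(-1)^h$. Because $n$ is odd, it follows that
$$
(S^2)_{i,k}\equiv n\,u_iu_k \pmod 4. \tag{5.1}
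$$
Now $S=S\circ J$ lies in the algebra $\mathcal N_{A,B}$, and therefore so does $S^2$. Hence the integer matrix
$$
G=n\,S\circ S^2
$$
lies in $\mathcal N_A$. By (5.1), $G_{i,k}\equiv S_{i,k}u_iu_k\pmod 4$. Replacing each entry of $G$ by its residue $\pm1$ modulo 4, we find that $S\circ uu^T\in\mathcal N_A$. Consequently
$$
uu^T\in S\circ\mathcal N_A=\mathcal N_{A,B},
$$
and Theorem 4.1 completes the proof. ∎

The choice of $u$ is suggested by Seidel's observation [15] that a switching class of graphs of odd order contains exactly one Euler graph. If the pair is already two-weight, the symmetry of $W$ is covered by the theorem of Jaeger and Nomura [11] that spin models of odd index are quasi-symmetric.

**5.2 Corollary.** *Let $(A,B)$ be an invertible one-sided Jones pair of odd order. After a gauge transformation, $A$ and $B$ are symmetric, they form a Jones pair, and both lie in the formally self-dual algebra $\mathcal N_A$. Moreover,*
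$$
\mathcal N_M=\mathcal N_{M^T}=\operatorname{span}\{I_2,J_2\}\otimes\mathcal N_A.
$$

*Proof.* By Theorem 5.1 we may take $(A,B)=(d^{-1}W,W^{(-)})$ with $W$ symmetric. Then $\mathcal N_{A,B}=\mathcal N_A$, this algebra contains $W$ and $W^{(-)}$, and Theorem 2.1(f) gives $\mathcal N_M$. Finally
$$
M=\begin{pmatrix}d^{-1}&1\\-d^{-1}&1\end{pmatrix}\otimes W,
$$
so $M^T$ is obtained from $M$ by scaling rows and columns. ∎

Etsuko Bannai [2], extending work of Guo and Huang, showed that $\mathcal N_A$ is formally self-dual for every four-weight spin model. What we add is that, in odd order, it contains the model.

## 6. Multiples of Sixteen

Let $t$ be any nowhere zero complex function on $\mathbb F_2^m$. Define a symmetric matrix $T$, indexed by $\mathbb F_2^m\times\mathbb F_2^m$, by
$$
T_{(p,a),(q,b)}=(-1)^{(p+q)\cdot(a+b)}\,t(p+q).
$$

**6.1 Lemma.** *$(2^{-m}T,T)$ is an invertible Jones pair.*

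*Proof.* Consider $\sum_{z,y}T_{(p,a),(z,y)}/T_{(q,b),(z,y)}$. The sum over $y$ vanishes unless $p=q$, and then the sum over $z$ vanishes unless $a=b$. So $T$ is type II.

Next consider
$$
\sum_{z,y}T_{(p,a),(z,y)}\,T_{(z,y),(r,c)}\,T_{(z,y),(q,b)}.
$$
The sum over $y$ vanishes unless $z=p+q+r$, and so the total is
$$
2^m(-1)^{(q+r)\cdot a+(p+r)\cdot b+(p+q)\cdot c}\,t(q+r)\,t(p+q)\,t(p+r).
$$
This equals $2^m\,T_{(p,a),(r,c)}T_{(p,a),(q,b)}T_{(q,b),(r,c)}$, which proves (1.1). As $T$ is symmetric, the pair is a Jones pair. ∎

Translation invariant models on $X\times X$, where $X$ is an abelian group, were related to vertex models by Jaeger [8]. The matrix $T$ is of this kind, and we claim no novelty for the method of construction. We use it because $t$ is unrestricted.

We recall the partition function $Z$ of an invertible Jones pair [1, 9]. Shade a connected oriented link diagram in checkerboard fashion, and assign a spin to each shaded region. Each crossing contributes a matrix entry indexed by the spins of its two shaded regions. If one of these regions lies between the two incoming arcs, the matrix is $dA$ or $dA^{-1}$, according as the crossing is positive or negative. Otherwise it is $B$ or $B^{(-)}$, respectively. We multiply these entries, sum over all assignments, and divide by $d$ once for each shaded region.

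The link invariant is obtained from $Z(L)$ by a correction exponential in the writhe $w(L)$. So we say that $Z$ and $Z'$ *agree up to normalization* if there are non-zero constants $\gamma$ and $\mu$ such that $Z(L)=\gamma\mu^{w(L)}Z'(L)$ for all $L$. Jaeger [9] showed that gauge equivalent Jones pairs agree in this sense. By Theorem 5.1, then, four-weight spin models of odd order yield no link invariants beyond those of symmetric spin models.

Call $(A,B)$ *balanced* if, for some $c>0$, the $n^2$ numbers $|B_{i,j}|^2$ are a rearrangement of the $n^2$ numbers $c\,|A_{i,j}A_{j,i}|^{-1}$.

**6.2 Lemma.** *Let $(A,B)$ be an invertible Jones pair. If it is two-weight, or if its partition function agrees up to normalization with that of a spin model of any order, then it is balanced.*

*Proof.* Let $W$ be a spin model. By Theorem 2.1(c) we have $W^T=D^{-1}WD$, where $D=\operatorname{diag}(\delta_i)$. The matrix $W^T\circ W^{(-)}$ has entries $\delta_j/\delta_i$ and lies in the Bose–Mesner algebra $\mathcal N_W$. Hence all of its rows have the same product, and $|\delta_i|$ does not depend on $i$. Therefore
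$$
|W_{i,j}|=|W_{j,i}|, \tag{6.1}
$$
and $(d^{-1}W,W^{(-)})$ is balanced. Gauge transformations preserve balance, so the first claim holds.

Let $L_k$ be the closure of the two-strand braid $\sigma_1^{2k}$, with the inner and outer regions shaded. Let $L_k'$ be the same diagram with one component reversed. Their writhes are $2k$ and $-2k$, and
$$
Z(L_k)=\frac1n\sum_{i,j}(B_{i,j}^2)^k,\qquad Z(L'_k)=\frac1n\sum_{i,j}(nA_{i,j}A_{j,i})^{-k}.
$$
Suppose $Z$ agrees up to normalization with the partition function of $W$. For distinct non-zero $z$, the sequences $(z^k)_{k\ge1}$ are linearly independent. So, when $i$ and $j$ are chosen uniformly at random, $B_{i,j}^2$ has the same distribution as $\mu^2W_{i,j}^{-2}$. Likewise $(nA_{i,j}A_{j,i})^{-1}$ has the same distribution as $\mu^{-2}(W_{i,j}W_{j,i})^{-1}$. Taking absolute values and using (6.1), we see that $(A,B)$ is balanced. ∎

This gives our second main conclusion.

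**6.3 Theorem.** *If 16 divides $n$, there is an invertible Jones pair $(A,B)$ of order $n$, with $A$ symmetric, such that:*

*(a) The pair is not two-weight.*

*(b) The two schemes of its dual pair have different valencies, and neither is formally self-dual.*

*(c) Its partition function does not agree up to normalization with that of any spin model, of any order.*

*Proof.* Write $n=16r$. Put $\zeta=-e^{\pi i/r}$, and let $U$ be the usual cyclic model, with $U_{x,y}=\zeta^{(x-y)^2}$ for $x,y\in\mathbb Z_r$. This matrix is type II, so its row sum $g$ is not zero. Completing the square in (1.1) shows that $(g^{-1}U,U^{(-)})$ is an invertible Jones pair.

Take $m=2$ in Lemma 6.1, and let $t$ have the values $1,1,1,\tau$, where $|\tau|>1$. Kronecker products preserve (1.1), so
$$
A=(4g)^{-1}\,T\otimes U,\qquad B=T\otimes U^{(-)}
$$
form an invertible Jones pair of order $n$.

The numbers $|B_{i,j}|^2$ take two values, and the larger accounts for one quarter of them. The numbers $|A_{i,j}A_{j,i}|^{-1}$ also take two values, but the larger accounts for three quarters. So the pair is not balanced, and Lemma 6.2 gives (a) and (c).

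By Theorem 4.1, the two schemes have different valencies. The valencies of each are the multiplicities of the other, so in neither scheme do the valencies and multiplicities coincide. This proves (b). ∎

Thus the dual pair of [7] cannot in general be replaced by one self-dual scheme, as it can in Corollary 5.2.

## 7. Degree Two

The *degree* of a pair is the number of distinct entries of $B$. The Potts models, that is, the spin models spanned by $I$ and $J$, give pairs of degree two. We show that every other pair of degree two has order divisible by 16.

For real $q\ge1$, put $[x]=(q^x-q^{-x})/(q-q^{-1})$, with $[x]=x$ when $q=1$.

**7.1 Theorem.** *Let $(A,B)$ be an invertible one-sided Jones pair of degree two, not gauge equivalent to a Potts model. Let $t$ be the ratio of the two entries of $B$, and put $s=2-t-t^{-1}$. Then $s$ is an even integer and $s\ge4$. If $s=(q+q^{-1})^2$ with $q\ge1$, then $n=[\nu]^2$, where $\nu$ is a power of two and $\nu\ge4$. In particular, 16 divides $n$.*

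*Proof.* After scaling, $B=J+(t-1)K$, where $K$ is a $01$-matrix. Each row and column of $B$ lists the eigenvalues of $A$. So $K$ has constant row and column sum $k$, and $A=I+(t-1)E$ for an idempotent $E$ of rank $k$. We may assume $k\le n/2$. If $k=1$, the proof of Theorem 4.1 with $R=E$ yields a Potts model. Hence $k\ge2$.

Suppose two distinct rows of $K$ have $\lambda$ ones in common. The type II condition gives $n=(k-\lambda)s$. So $\lambda$ is constant and $k(k-1)=\lambda(n-1)$, whence
$$
s=\frac n{k-\lambda}=\frac{n(n-1)}{k(n-k)}. \tag{7.1}
$$

We first show that $n$ is even. If not, by Theorem 5.1 we may assume that $A$ is symmetric and $A\circ B$ is a multiple of $J$. Off the diagonal, $A^{-1}=I+(t^{-1}-1)E$ agrees with $-t^{-1}A$. As $A$ is type II, this gives $A_{i,j}^2=-t/n$ for $i\ne j$. So the off-diagonal entries of $B$ all have the same square. Both $1$ and $t$ occur among them, so $t=-1$ and $n=4(k-\lambda)$, a contradiction.

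By (7.1), $4(k-\lambda)\le n^2/(n-1)<n+2$. Since $n$ is even, $4(k-\lambda)\le n$, and so $s\ge4$. Thus $s=[2]^2$ for some $q\ge1$. Define the real number $\nu$ by $[\nu]=\sqrt n$. The two numbers $[\nu][\nu\pm1]/[2]$ have sum $n$ and product $n(n-1)/s$. Comparing with (7.1), we get
$$
k=\frac{[\nu][\nu-1]}{[2]}. \tag{7.2}
$$
As $k\ge2$, we have $\nu>2$.

Next take $C$ from Lemma 3.1, and define operators $g_1,\dots,g_{2m}$ on $(\mathbb C^n)^{\otimes m}$. Let $g_1$ act as $D_1$ on the first factor. Let $g_{2i}$ act on the $i$-th factor, as $A$ if $i$ is odd and as $C$ if $i$ is even. For $i\ge1$, let $g_{2i+1}$ multiply $e_{x_1}\otimes\dots\otimes e_{x_m}$ by $B_{x_i,x_{i+1}}$ if $i$ is odd and by $B_{x_{i+1},x_i}$ if $i$ is even.

These operators satisfy the braid relations, and each is diagonalizable with eigenvalues $1$ and $t$. So the operators $f_i=(g_i-1)/(t-1)$ are idempotents satisfying the Hecke relations
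$$
f_if_{i+1}f_i-s^{-1}f_i=f_{i+1}f_if_{i+1}-s^{-1}f_{i+1},\qquad f_if_j=f_jf_i\quad(|i-j|>1).
$$

Let $\operatorname{Tr}$ be the trace, normalized so that $\operatorname{Tr}(1)=1$. If $h$ lies in the unital algebra generated by $f_1,\dots,f_{r-1}$, then
$$
\operatorname{Tr}(hf_r)=\frac kn\operatorname{Tr}(h). \tag{7.3}
$$
For $r=2i$, this holds because $h$ preserves the $i$-th index, while $f_r$ acts only on that factor and has constant diagonal $k/n$. For $r=2i+1$, it holds because $h$ acts trivially on factor $i+1$, while $f_r$ is diagonal and has average $k/n$ over that index.

The standard symmetrizing idempotents of the Hecke algebra (see [16]) are given by $p_1=1$ and
$$
[r+1]\,p_{r+1}=[2][r]\,p_rf_rp_r-[r-1]\,p_r.
$$
From (7.2), (7.3) and the identity $[r][\nu-1]-[r-1][\nu]=[\nu-r]$, we obtain
$$
\operatorname{Tr}(p_{r+1})=\frac{[\nu-r]}{[\nu][r+1]}\operatorname{Tr}(p_r). \tag{7.4}
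$$
An idempotent cannot have negative trace, and $m$ is arbitrary, so $\nu$ is an integer. Now $n=[\nu]^2$ is a monic integer polynomial in the rational number $s$. Hence $s$ is an integer.

Suppose an odd prime $\ell$ divides $\nu$, and take $m=(\ell-1)/2$. By (7.4),
$$
\operatorname{rank}(p_\ell)=n^m\operatorname{Tr}(p_\ell)=\frac{\varphi}{[\ell]},\qquad\text{where}\quad\varphi=\prod_{r=1}^{\ell-1}\frac{[\nu-r]}{[r]}.
$$
Regard $q$ for a moment as an indeterminate. Since $\ell$ is odd, both $[\ell]$ and the Gaussian binomial coefficient $\varphi$ lie in $\mathbb Z[s]$. The polynomial $[\ell]$ is monic with simple roots, and these occur where $q^2$ is a primitive $\ell$-th root of unity. At such a root $q^\nu=\pm1$ and $[\nu-r]=-q^\nu[r]$, so $\varphi=1$. Therefore $[\ell]$ divides $\varphi-1$ in $\mathbb Z[s]$.

At our value of $s$, the integer $[\ell]$ thus divides both $\varphi$ and $\varphi-1$. This is impossible, as $[\ell]\ge\ell$. We conclude that $\nu=2^e$, with $e\ge2$.

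Finally, $n=s_0s_1\cdots s_{e-1}$, where $s_0=s$ and $s_{i+1}=(s_i-2)^2$. Each $s_i$ has the parity of $s$, so $s$ is even. Hence 16 divides $s_0s_1=s(s-2)^2$. ∎

**7.2 Corollary.** *There is a four-weight spin model of order $n>1$ in which $B$ is a multiple of a real Hadamard matrix if and only if $n$ is a power of four.*

*Proof.* Here $s=4$ and $q=1$. A Potts model has $n=s=4$, and otherwise $n=\nu^2$ by Theorem 7.1. For the converse, take the function $t$ in Lemma 6.1 to be identically 1. ∎

The connection between degree two and symmetric designs was studied by Guo and Huang, by Bannai and Sawano [3], and by Bracken and McGuire [4]. The Hecke algebra appears in [7, Section 12], and the positivity argument for $\nu$ is in the manner of Wenzl [16]. A report of Sawano [14], on which we do not rely, states that the designs have parameters $(16r^2,8r^2-2r,4r^2-2r)$. Corollary 7.2 shows that a design with these parameters can carry a model only if $r$ is a power of two.

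Two questions remain. We expect every invertible one-sided Jones pair to be two-weight unless 16 divides its order, but for even order we have proved this only in degree two. Also, when $n$ is even, we do not know whether every invertible one-sided pair becomes a Jones pair after the columns of $B$ are permuted.
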